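\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\calH{\mathcal H}
\def\a{\alpha}
\def\b{\beta}
\def\z{\zeta}
\def\om{\omega}
\def\th{\theta}
\def\pt{\partial}
\def\dR{\mathrm{dR}}
\def\nv{\mathrm{naiv}}
\def\Be{\mathrm{B}}
\def\cl{\mathrm{cl}}
\def\per{\mathrm{per}}
\def\lcm{\mathrm{lcm}}
\def\Spec{\mathrm{Spec}}
\def\ZN{\tfrac1N\BZ}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title[Habiro cohomology classes from Euler's integral]{Habiro cohomology
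classes from Euler's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Wheeler attached to a hypergeometric motive a class in its naive
Habiro cohomology. We give a short proof of their theorem by showing that the class is
represented by the integrand of the $q$-analogue of Euler's integral. Convergence then
comes from a bound on pole orders, and gluing from the fact that the series at the
various roots of unity are expansions of one function. The proof uses neither Coleman's
formula for the Frobenius of Fermat curves, nor the $p$-adic $\Gamma$-function, nor
bases of solutions of the Picard--Fuchs equation. It works at every good prime, and
it shows that the denominators grow logarithmically.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

\subsection{An integral}

An element of the Habiro ring of an \'etale $\BZ[\lambda]$-algebra~\cite{GSWZ} is a
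family of power series, one at each root of unity, which agree $p$-adically after a
Frobenius twist. These rings are the coefficients of a cohomology theory envisaged by
Scholze and constructed by Wagner~\cite{Wagner}. Garoufalidis and Wheeler~\cite{GW}
introduced a naive version, in which the series take values in de Rham cohomology.
Their main theorem produces such a class from a hypergeometric motive, by comparing
the series ${}_{n+1}F_n$ with Heine's series ${}_{n+1}\phi_n$.

Their class is defined through differential operators with factorially growing
denominators, so neither its convergence nor its gluing is visible. We will read off
both properties from a differential form that represents it. Euler's integral exhibits
${}_{n+1}F_n$ as a period, and Thomae's $q$-analogue (see~\cite[Sec.~1.11]{GR}) exhibits
${}_{n+1}\phi_n$ as a Jackson integral. The form we need is Thomae's integrand,
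expanded at a root of unity.

\subsection{A definition}

Fix $n\ge1$ and vectors $\a,\b$ with $n+1$ entries in $\ZN\cap(0,1]$ such that
\be
\label{A}
\b_{n+1}=1,\qquad b_j:=\b_j-\a_j>0,\qquad \a_i\ne\b_j\qquad\text{for all } i,j\,.
\ee
Throughout, $m$ is a positive integer coprime to $N$ and $p$ is a prime not dividing
$N$. Put $R=\BZ[\lambda,1/(N\lambda(1-\lambda))]$ and $B=\Spec(R)$, and define
$U\subset\mathbb G_{\mathrm m,B}^{2n+1}$ by
\be
\label{U}
y_j^N+z_j^N=1\quad(j=1,\dots,n),\qquad w^N+\lambda\,y_1^N\cdots y_n^N=1\,.
\ee
We write $x_j=y_j^N$ and $\frac{dx}x=\bigwedge_j\frac{dx_j}{x_j}$. Fractional powers of
$x_j$, $1-x_j$ and $1-\lambda x_1\cdots x_n$ stand for monomials in $y,z,w$.

Let $X/B$ be any smooth proper family that contains $U$ as a fibrewise dense open
subset; one is constructed in Lemma~\ref{lem.den}. The module
$V=H^n_\dR(X/B)\otimes\BQ$ carries the Gauss--Manin connection and, after $p$-adic
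completion, the crystalline Frobenius $\varphi_p$ over $\lambda\mapsto\lambda^p$.
We let $\varphi_p$ send $\lambda^{1/pm}$ to $\lambda^{1/m}$ and fix $q$ and all roots of
unity. As in~\cite{GW}, the primitive $m$-th roots of unity $\z_m$ are chosen so that
$\z_{pm}/\z_m$ has $p$-power order. In particular $|\z_{pm}-\z_m|_p<1$.

\begin{definition}[{\cite[Sec.~1.3]{GW}}]
\label{def.hab}
The naive Habiro cohomology $\calH^n_\nv(X/B)$ is the set of collections
\[
\eta_m\in\big(V\otimes_{\BQ[\lambda]}\BQ[\lambda^{1/m},\z_m]\big)[\![q-\z_m]\!],
\qquad (m,N)=1\,,
\]
such that, for almost all $p$, each $\eta_m$ converges for $|q-\z_m|_p<1$ and its
re-expansion at $\z_{pm}$ is $\varphi_p\eta_{pm}$.
\end{definition}

Near $\z_m$ we write $q=\z_me^\hbar$, and $q^a=\z_m^ae^{a\hbar}$ for $a\in\ZN$, where
the exponent of $\z_m$ is read modulo $m$. The series $\hbar$ converges for
$|q-\z_m|_p<1$ and re-expands to its counterpart at $\z_{pm}$, so we also denote it by
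$\log q$. A collection of Laurent series lies in $\calH^n_\nv(X/B)$ \emph{with poles of
order at most $r$} if its product with $(\log q)^r$ satisfies
Definition~\ref{def.hab}. The classes below do have poles, and the theorem of
Garoufalidis and Wheeler is meant in this sense; see~\cite[Sec.~1.4, Thms.~2.4, 2.9]{GW}.

\subsection{Classes from hypergeometric motives}

The data~\eqref{A} determine a form and two series:
\[
\om(\a;\b)=(1-\lambda x_1\cdots x_n)^{-\a_{n+1}}
\prod_{j=1}^nx_j^{\a_j}(1-x_j)^{\b_j-\a_j-1}\,\frac{dx}x\,,
\]
\[
F(\a;\b;\lambda)=\sum_{l\ge0}\prod_{j=1}^{n+1}\frac{(\a_j)_l}{(\b_j)_l}\,\lambda^l\,,
\qquad
\phi(\mu,q)=\sum_{l\ge0}\prod_{j=1}^{n+1}\frac{(q^{\a_j};q)_l}{(q^{\b_j};q)_l}\,\mu^l\,.
\]
For $a\in\ZN$, let $[a]_m$ be the least element of $\ZN$ for which $m[a]_m-a$ is a
nonnegative integer. We abbreviate $\a'=[\a]_m$ and $\b'=[\b]_m$. These vectors have
entries in $(0,1]$, and $\a'_i-\b'_j\notin\BZ$ for all $i,j$. The class of
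$\om(\a';\b')$ has a canonical lift from $U$ to $X$ (Lemma~\ref{lem.lift}), which we
denote by $[\om(\a';\b')]$.

Let $D_m$ be a Laurent series in $q-\z_m$, whose coefficients are differential operators
in $\th=\lambda\pt_\lambda$ over $\BQ(\z_m,\lambda^{1/m})$, such that
$D_mF(\a';\b';\lambda)=\phi(\lambda^{1/m},q)$. Consider the beta functions
\[
\Be(a,b)=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\,,\qquad
\Be_q(a,b)=\frac{(q^{a+b};q)_\infty(q;q)_\infty}{(q^a;q)_\infty(q^b;q)_\infty}\,,
\]
where $\Be_q$ is identified with its asymptotic expansion as $\hbar\to0^-$. The class of
Garoufalidis and Wheeler is the collection $\om_q=(\om_m)_{(m,N)=1}$ given by
\be
\label{omdef}
\om_m=\prod_{j=1}^n\frac{\Be_q(\a_j,b_j)}{\Be(\a'_j,\b'_j-\a'_j)}\;
D_m[\om(\a';\b')]\,.
\ee
See Remark~\ref{rem.norm} for the normalisation.

\begin{theorem}[{\cite[Thm.~1.5]{GW}}]
\label{thm.1}
The collection $\om_q$ lies in $\calH^n_\nv(X/B)$, with poles of order at most $n$.
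More precisely, $(\log q)^n\om_q$ converges and glues at every prime $p\nmid N$, and the
coefficient of $(q-\z_m)^k$ in $(\log q)^n\om_m$ has $p$-adic valuation at least
$-C\log(k+2)$, with $C$ independent of $k$.
\end{theorem}

Let $\mu$ denote the collection $(\lambda^{1/m})_m$ and let $\sigma$ be the shift
$\mu\mapsto q\mu$.

\begin{theorem}[{\cite[Thm.~1.6]{GW}}]
\label{thm.2}
The module generated by $\om_q$ under $q^{\pm1/N}$, $\mu$ and $\sigma^{\pm1}$ lies in
$\calH^n_\nv(X/B)$, with poles of order at most $n$. It is $q$-holonomic, since
\be
\label{heine}
\Big(\prod_{j=1}^{n+1}(1-q^{\b_j-1}\sigma)-\mu\prod_{j=1}^{n+1}(1-q^{\a_j}\sigma)\Big)
\om_q=0\,.
\ee
\end{theorem}

Both theorems come from a formula for $\om_q$. Thomae's integrand is
\be
\label{fdef}
f(t,\mu,q)=\frac{(q^{\a_{n+1}}\mu t_1\cdots t_n;q)_\infty}{(\mu t_1\cdots t_n;q)_\infty}
\prod_{j=1}^nt_j^{\a_j}\frac{(qt_j;q)_\infty}{(q^{b_j}t_j;q)_\infty}
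=\sum_{\nu,l}f_{\nu,l}(q)\,t^\nu\mu^l\,,
\ee
where $\nu\in(\ZN)^n$. Write $m\mid\nu$ if $N\nu\in m\BZ^n$. Dwork's operator $\psi_m$
sends $t^\nu\mu^l$ to $x^{\nu/m}\lambda^{l/m}$ if $m\mid\nu$, and to $0$ otherwise.

\begin{theorem}
\label{thm.3}
Expanded at $q=\z_m$, the series $\psi_mf$ has coefficients that are functions on $U$
(with $\z_m$ and $\lambda^{1/m}$ adjoined), and
\be
\label{main}
\om_m=\frac1{(-m\log q)^n}\Big[\psi_m(f)\,\frac{dx}x\Big]\,.
\ee
\end{theorem}

The proof occupies Section~\ref{sec.proof} and has three steps. First, the coefficient of
$(q-\z_m)^k$ in $\psi_mf$ is integral and has poles of order $O(k)$, which gives
convergence. Second, the Frobenius of $\psi_{pm}f$ is obtained from $\psi_mf$ by deleting
the terms whose exponent is not divisible by $p$. Those terms add up to zero in
cohomology, which gives the gluing. Third, the two sides of~\eqref{main} have the same
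period. Section~\ref{sec.geom} contains the facts about $X/B$ that we need, none of
which involves $q$.

\begin{remark}
\label{rem.norm}
The formula displayed in~\cite[Sec.~1.4]{GW} has $\Be(\a'_j,[b_j]_m)$ in the denominator
of~\eqref{omdef}. This is the same number when $\a'_j<\b'_j$, for instance when $m=1$ or
$\b_j=1$. Otherwise $[b_j]_m=\b'_j-\a'_j+1$, and the two differ by the rational factor
$(\b'_j-\a'_j)/\b'_j$. The proof in~\cite[Sec.~2.5]{GW} identifies the class at
$\lambda=0$ with a product of Fermat classes with parameters $(\a'_j,[b_j]_m)$, and this
amounts to using~\eqref{omdef}. The factor cannot be ignored. If $n=1$ and $\b_1<1$, it
occurs in $\om_p$ for all $p\equiv-1\pmod N$ but not in $\om_1$, so only one of the two
normalisations can glue.
\end{remark}

\subsection{Earlier work}

The only other proof of Theorem~\ref{thm.1} known to us is that of~\cite[Sec.~2]{GW}.
It constructs the operators $D_m$ on a full basis of solutions, divides them by the
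Picard--Fuchs operator, and proves that the remainders converge. It then degenerates $X$
to a product of Fermat curves, and matches a $p$-adic $\Gamma$-function identity for
$\Be_q$ with Coleman's Frobenius matrix~\cite{Coleman}. All of these steps disappear here.
The bound $n$ for the poles improves the bound $n+1$ of~\cite{GW}, and the logarithmic
growth was noted there as an observation.

Our argument is closest to the second construction of~\cite{GW}, which pushes forward
elements of Habiro rings and was compared with the first for the Legendre and quintic
families~\cite[Secs.~3.3--3.5]{GW}. The principle that expansions of a single $q$-series
glue is taken from~\cite{GSWZ,GW}; see also~\cite{GW2}. So is interpolation from integer
parameters, which appears in~\cite[Thm.~2.4]{GW}. The use of $\psi_p$ to invert Frobenius
on hypergeometric integrals is due to Dwork~\cite{Dwork}. Frobenius structures on
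$q$-hypergeometric equations were studied by Shirai~\cite{Shirai} and
Smirnov~\cite{Smirnov}. What we add is formula~\eqref{main}, and the direct proof that
it makes possible.

\section{The hypergeometric family}
\label{sec.geom}

This section concerns the de Rham cohomology $H=H^n_\dR(U/B)\otimes\BQ$. We bound
denominators, lift the relevant classes to $X$, and recall how Frobenius is computed.
The arguments are standard.

\subsection{Denominators}

The compactification in the next lemma is Khovanskii's~\cite{Kh}, and the bound is a
form of~\cite[Thm.~2.2.5]{AKR}.

\begin{lemma}
\label{lem.den}
The scheme $U$ is the complement of a relative simple normal crossings divisor $Z$ in a
smooth projective family $Y/B$. There are a finitely generated $R$-module
$\Lambda\subset H$ and an integer $e$ such that
\[
\big[g\,\tfrac{dx}x\big]\in\lcm(1,\dots,k)^{-e}\Lambda
\]
whenever $g\in\mathcal O(U)$ has poles of order at most $k$ along $Z$.
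\end{lemma}

\begin{proof}
Let $Y$ be the closure of $U$ in a smooth projective toric variety whose fan refines the
normal fans of the equations~\eqref{U}. For the first claim it suffices that each system
of initial forms of~\eqref{U} has independent differentials at its zeros in the torus.
An initial form that contains $z_j$ or $w$ is the only one that contains this variable,
so it takes no part in a linear relation. The remaining ones, if they have zeros, are
among $y_j^N-1$ and $\lambda y_1^N\cdots y_n^N-1$. Their differentials are independent
unless all $n+1$ occur, and that would force $\lambda=1$.

Now pass from the complex $\Omega^\bullet_{Y/B}(\log Z)$ to
$\Omega^\bullet_{Y/B}(\log Z)(kZ)$, twisting by one component $\{u=0\}$ of $Z$ at a time.
In \'etale local coordinates, the quotient at each step is a direct sum of $k$ complexes
on which the Lie derivative along $u\pt_u$ acts by $-1,\dots,-k$. The Lie derivative is
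null-homotopic by Cartan's formula. So $L=\lcm(1,\dots,k)$ kills the cohomology sheaves
of the quotient, and $L^{n+1}$ kills its $n$-th hypercohomology. We may therefore take
for $\Lambda$ the image of $\mathbb H^n(Y,\Omega^\bullet_{Y/B}(\log Z))$, and for $e$
the number of components of $Z$ times $n+1$.
\end{proof}

Note that a Laurent polynomial of degree $k$ in $y,z,w$ has poles of order $O(k)$
along $Z$.

\subsection{Lifting classes to $X$}

The exponents of $y,z,w$ modulo $N$ define a grading of $H$. Let $M_m$ be the graded piece
that contains the class of $\om(\a';\b')$, and let $M=\sum_mM_m$. Let $K$ be the kernel of
the map $V\to H\to M$ given by restriction and projection, and let $K^\perp$ be its
orthogonal complement for the cup product. The following is a version of the cleanness of
hypergeometric sheaves; compare~\cite[Chs.~5, 8]{Katz}.

\begin{lemma}
\label{lem.lift}
Each $M_m$ has rank $n+1$, and restriction to $U$ maps $K^\perp$ isomorphically onto $M$,
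compatibly with the Gauss--Manin connection.
\end{lemma}

\begin{proof}
All maps and pairings are horizontal, so we may work on one complex fibre. Define
$x_{n+1}$ by $\lambda x_1\cdots x_{n+1}=1$, and let $T$ be the locus where
$x_j\ne0,1,\infty$ for all $j\le n+1$. Then $M_m=H^n(T,\mathcal L)$, where $\mathcal L$
is the local system of rank one attached to
$\prod_{j=1}^{n+1}x_j^{\a'_j}(1-x_j)^{\b'_j-\a'_j}$.

Consider a boundary point of $T$ in its closure in $(\mathbb P^1)^{n+1}$. Its small
neighbourhoods in $T$ carry a circle action along which $\mathcal L$ has nontrivial
monodromy. Indeed, if $x_i=0$ and $x_j=\infty$ at the point, rotate $x_i$ and $x_j$ in
opposite directions; the exponent is $\a'_i-\b'_j\notin\BZ$. Otherwise some $x_j$ equals
$1$ and, as $\lambda\ne1$, some $x_i$ does not. Use the variables other than $x_i$ as
coordinates and rotate $x_j$ about $1$; the exponent is $\b'_j-\a'_j\notin\BZ$.
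The monodromy along the orbits acts on the cohomology of the neighbourhood both as the
identity and as a scalar different from $1$, so this cohomology vanishes. Hence
$H^*_c(T,\mathcal L)\to H^*(T,\mathcal L)$ is an isomorphism.

Since $T$ is smooth and affine, these groups vanish outside degree $n$. Thus the rank of
$M_m$ is $|\chi(T)|$. This is $n+1$, because $T$ is an $n$-dimensional torus minus $n+1$
translated subtori, of which any $n$ meet in one point and all $n+1$ do not meet.

The degrees of $M$ are stable under negation, so the Poincar\'e dual of $M$ is the sum
$M^c\subset H^n_c(U)$ of the pieces of the same degrees. Therefore $K^\perp$ is the image
of $M^c\to V$, and we have just seen that $M^c\to V\to H$ is an isomorphism onto $M$.
\end{proof}

From now on we identify $M$ with $K^\perp\subset V$.

\subsection{Frobenius}

Let $W$ be the Witt vectors of an algebraic closure of $\mathbb F_p(\lambda)$, and send
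the $\lambda^{1/m}$ to compatible Teichm\"uller lifts. This embeds the $p$-adic completion
of $R[\lambda^{1/m}]$ in $W$, compatibly with Frobenius, so the gluing can be checked over
$W$. Roots of unity are adjoined by tensoring with $\BZ[\z_{pm}]$, on which Frobenius acts
trivially. We suppress this from the notation.

The weak completion $A^\dagger$ of $\mathcal O(U_W)$ consists of the sums
$g=\sum_kp^kg_k$, where $g_k$ is a Laurent polynomial in $y,z,w$ of degree $O(k+1)$
\cite{MW}. By Lemma~\ref{lem.den}, the series
\[
\cl(g)=\sum_kp^k\big[g_k\tfrac{dx}x\big]\in H\otimes_RW
\]
converges. It depends only on $g$: if $g=0$, then $\sum_{k<i}p^kg_k$ is $p^i$ times a
function with poles of order $O(i)$, so its class tends to $0$. Clearly $\cl(g)=0$ if
$g\frac{dx}x$ is the differential of a form over $A^\dagger$.

Let $\Phi$ be the Frobenius lift on $A^\dagger$ with $\Phi(y_j)=y_j^p$. Explicitly,
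$\Phi(z_j)=z_j^p\big((1-x_j^p)/(1-x_j)^p\big)^{1/N}$, and similarly for $w$. Berthelot's
comparison theorems~\cite[Props.~1.9, 1.10]{Ber} say that the restriction map from
$V\otimes W$ to the Monsky--Washnitzer cohomology
$(\Omega^n_{A^\dagger}/d\Omega^{n-1}_{A^\dagger})\otimes\BQ$ intertwines $\varphi_p$ with
$\Phi^*$. Since $\Phi^*\frac{dx}x=p^n\frac{dx}x$, we get
\be
\label{frob}
c|_U=\big[g\tfrac{dx}x\big]\quad\Longrightarrow\quad
(\varphi_pc)|_U=p^n\,\cl(\Phi g)\qquad(c\in V\otimes W)\,.
\ee
Now $\Phi$ multiplies the grading by $p$, so $\varphi_p$ preserves $K$. As $\varphi_p$ is
bijective and scales the cup product, it also preserves $K^\perp=M$. Thus~\eqref{frob}
computes $\varphi_p$ on $M$.

Let $A_0^\dagger\subset A^\dagger$ be the weak completion of the subring $A_0$ generated
by $y,z^{\pm1},w^{\pm1}$. Taylor expansion at $y=0$, $z=w=1$ embeds $A_0^\dagger$ in
$W[\![y]\!]$, because $A_0/p$ is a domain by Kummer theory. On Taylor series, $\Phi$ acts
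by $y\mapsto y^p$ and by Frobenius on $W$.

\begin{lemma}
\label{lem.dwork}
For $g\in A_0^\dagger$, let $g^{(p)}$ be the sum of those terms of its Taylor series in
which every exponent is divisible by $p$. Then $g^{(p)}\in A_0^\dagger[1/p]$ and
$\cl(g^{(p)})=\cl(g)$.
\end{lemma}

\begin{proof}
The series $g^{(p)}$ is the average of $g(\xi_1y_1,\dots,\xi_ny_n)$ over all $p$-th roots
of unity $\xi_j$, so it suffices to treat one substitution $y_j\mapsto\xi y_j$. By Taylor's
formula, this substitution is the operator
\[
\sum_{r\ge0}(\xi-1)^r\,\frac{y_j^r\pt_{y_j}^r}{r!}
=\sum_{r\ge0}(\xi-1)^r\binom{y_j\pt_{y_j}}r\,.
\]
The binomial theorem shows that $y_j^r\pt_{y_j}^r/r!$ preserves $A_0$ and raises degrees by
$O(r)$. Since $p$ divides $(\xi-1)^{p-1}$, the operator preserves $A_0^\dagger$ and $\cl$
can be applied term by term. The terms with $r\ge1$ are divisible by $y_j\pt_{y_j}$, so
they give exact forms.
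\end{proof}

\section{From Euler's integral to Habiro cohomology}
\label{sec.proof}

We now show that the right side of~\eqref{main} converges and glues, and then that it
equals the left side.

\subsection{The $q$-binomial series near roots of unity}

Apart from a monomial, the integrand~\eqref{fdef} is a product of series
\be
\label{E}
E_{u,v}(t)=\frac{(q^ut;q)_\infty}{(q^vt;q)_\infty}
=\sum_{l\ge0}\frac{(q^{u-v};q)_l}{(q;q)_l}\,q^{vl}t^l
=\exp\Big(\sum_{l\ge1}\frac{q^{vl}-q^{ul}}{1-q^l}\,\frac{t^l}l\Big)
\ee
with $u,v\in\ZN$. The second equality is the $q$-binomial theorem.

\begin{lemma}
\label{lem.E}
(a) The coefficients of $E_{u,v}(t)$ in $t$ expand in $\BZ[\frac1N,\z_m][\![q-\z_m]\!]$,
and these expansions re-expand $p$-adically to the expansions at $\z_{pm}$.

(b) There are polynomials $e_k\in\BZ[\frac1N,\z_m][t]$ of degree less than $m(k+1)$ with
\[
E_{u,v}(t)=(1-t^m)^{-[u-v]_m}\sum_{k\ge0}\frac{e_k(t)}{(1-t^m)^k}\,(q-\z_m)^k\,.
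\]
\end{lemma}

\begin{proof}
(a) If $a$ is a positive integer, then $(q;q)_l$ divides $(q^a;q)_l$ in $\BZ[q]$.
Approximate a general $a\in\ZN$ by positive integers, $p$-adically and modulo $m$. Then
$q^a$ is a limit of integer powers of $q$ in the compact ring
$(\BZ_p\otimes\BZ[\z_m])[\![q-\z_m]\!]$. Principal ideals of this ring are closed, so the
divisibility persists. This holds for all $p\nmid N$ and gives the first claim.
Re-expansion is a continuous ring homomorphism, so it preserves $q^a$, and hence also the
quotient $(q^a;q)_l/(q;q)_l$.

(b) Let $c=[u-v]_m$ and $r=mc-(u-v)$, so that $0\le r<m$ and
$E_{u,v}=(q^ut;q)_rE_{v+mc,v}$. At $q=\z_m$, only the terms with $m\mid l$ survive in
$\log E_{v+mc,v}$, and they sum to $-c\log(1-t^m)$. So the value of $E_{u,v}$ at $\z_m$
is $(\z_m^ut;\z_m)_r(1-t^m)^{-c}$.

For $k\ge1$, the coefficient of $\hbar^k$ in $\log E_{u,v}$ is
$\sum_{l\ge1}\gamma_k(l)\,l^{k-1}t^l$, where $\gamma_k$ has period $m$. This is a
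polynomial of degree at most $mk$ divided by $(1-t^m)^k$. The property is preserved by
exponentiation and by the change of variable from $\hbar$ to $q-\z_m$, which gives the
expansion with $e_k\in\BQ(\z_m)[t]$. The $e_k$ are integral by (a), since $(1-t^m)^{c+k}$
has coefficients in $\BZ[\frac1N]$.
\end{proof}

\subsection{Convergence and gluing}

Apply Lemma~\ref{lem.E}(b) to the $n+1$ factors of $f$. The operator $\psi_m$ is linear
over functions of $t_1^m,\dots,t_n^m$ and $\mu$, and $[1-b_j]_m=1-[b_j]_m$, where
$[b_j]_m$ is $\b'_j-\a'_j$ or $\b'_j-\a'_j+1$. With
$\delta=(1-\lambda x_1\cdots x_n)\prod_{j=1}^n(1-x_j)$, we obtain
\be
\label{G}
\psi_m(f)\,\frac{dx}x=\sum_{k\ge0}\frac{g_k}{\delta^k}\,\om(\a';\b')\,(q-\z_m)^k\,,
\qquad g_k\in\BZ[\tfrac1N,\z_m,\lambda^{1/m}][x]\,,
\ee
where $g_k$ has degree $O(k+1)$ in $x$. Therefore
\[
\eta_m:=(-m)^{-n}\Big[\psi_m(f)\,\frac{dx}x\Big]
\]
is a power series in $q-\z_m$ with coefficients in
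$M_m\otimes_{\BQ[\lambda]}\BQ[\lambda^{1/m},\z_m]$.

\begin{proposition}
\label{prop.glue}
For every $p\nmid N$, the $k$-th coefficient of $\eta_m$ has valuation at least
$-C\log(k+2)$, and the re-expansion of $\eta_m$ at $\z_{pm}$ is $\varphi_p\eta_{pm}$.
In particular $(\eta_m)_m\in\calH^n_\nv(X/B)$.
\end{proposition}

\begin{proof}
The bound follows from~\eqref{G} and Lemma~\ref{lem.den}, since $\lcm(1,\dots,k)$ has
$p$-adic valuation at most $\log_pk$.

Let $G$ be the re-expansion at $\z_{pm}$ of the series $\psi_mf$ in~\eqref{G}. The degrees
in~\eqref{G} grow linearly and $p$ divides a power of $\z_{pm}-\z_m$. So $G$ has
coefficients in $A_0^\dagger$, and $(-m)^{-n}\cl(G)$ is the re-expansion of $\eta_m$.
By Lemma~\ref{lem.E}(a) and the definition of $\psi$, we have the Taylor series
\[
G=\sum_{m\mid\nu,\ l}f_{\nu,l}(q)\,x^{\nu/m}\lambda^{l/m}\,,\qquad
\Phi(\psi_{pm}f)=\sum_{pm\mid\nu,\ l}f_{\nu,l}(q)\,x^{\nu/m}\lambda^{l/m}\,,
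\]
where in both sums $f_{\nu,l}$ is expanded at $\z_{pm}$. Thus $\Phi(\psi_{pm}f)=G^{(p)}$.
Equation~\eqref{frob} and Lemma~\ref{lem.dwork} now give
\[
\varphi_p\eta_{pm}=(-pm)^{-n}p^n\,\cl(G^{(p)})=(-m)^{-n}\,\cl(G)\,.\qedhere
\]
\end{proof}

\subsection{The $q$-beta integral}

For $u\notin\BZ_{\le0}$ and $v\notin\BZ$, we define
$\int x^u(1-x)^{v-1}\frac{dx}x=\Be(u,v)$, the analytic continuation of the integral over
$[0,1]$. For $g=x^u(1-x)^v$ we then have $\int dg=0$, while $\int d(1-x)^v=-1$.

We also need the shape of the classical expansion that defines $\Be_q$ as a series;
see for instance~\cite{McIntosh}. Let $a\in\ZN$ be positive, and put $s=[a]_m$ and
$r=ms-a$. Then
\be
\label{EM}
(q^a;q)_\infty\sim c_r\,e^{\pi^2/(6m^2\hbar)}\,\frac{(-m^2\hbar)^{\frac12-s}}{\Gamma(s)}\,
P_r(s,\hbar)\,,\qquad P_r\in1+\hbar\,\BC[s][\![\hbar]\!]\,,
\ee
where $c_r\ne0$ and $P_r$ depend only on $m$ and $r$. To see this, write
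$(q^a;q)_\infty=\prod_{j=0}^{m-1}(q^{a+j};q^m)_\infty$. Each factor has the form
$(\xi e^{-s'h};e^{-h})_\infty$ with $\xi^m=1$, $s'=(a+j)/m$ and $h=-m\hbar$. Its logarithm
has Mellin transform $-\Gamma(z)\z(z,s')\mathrm{Li}_{z+1}(\xi)$, where $\z(z,s')$ is the
Hurwitz zeta function. The poles at $z=1$ and $z=0$ give the prefactor in~\eqref{EM}, and
the residues at $z=-1,-2,\dots$ are polynomials in $s'$.

\begin{lemma}
\label{lem.beta}
For $a,b\in\ZN$ with $a>0$ and $0<b<1$, we have the identity of series in $\hbar$
\[
I(a):=\int\psi_m\big(t^aE_{1,b}(t)\big)\frac{dx}x=-m\hbar\,\Be_q(a,b)\,.
\]
\end{lemma}

\begin{proof}
We begin with integers $a\ge0$. Put $\rho(t)=t^a(1-t)E_{1,b}(t)$. From
$(1-qt)E_{1,b}(qt)=(1-q^bt)E_{1,b}(t)$ we get
\[
\rho(qt)-\rho(t)=\big((1-q^{a+b})\,t^{a+1}-(1-q^a)\,t^a\big)E_{1,b}(t)\,.
\]
The image of the left side under $\psi_m$ is $(e^{m\hbar x\pt_x}-1)\psi_m\rho$. This equals
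$x\pt_xg$ with $g(0)=m\hbar\rho(0)$, so its integral against $\frac{dx}x$ is
$-m\hbar\rho(0)$. Hence $(1-q^b)I(1)=-m\hbar$, and $(1-q^{a+b})I(a+1)=(1-q^a)I(a)$ for
$a\ge1$. For positive integers $a$ it follows that
\[
I(a)=-m\hbar\,\frac{(q;q)_{a-1}}{(q^b;q)_a}=-m\hbar\,\Be_q(a,b)\,.
\]

Now fix $r$, let $a=ms-r$ vary, and divide both sides of the claim by $\Be(s,[b]_m)$. Each
coefficient in $\hbar$ becomes a rational function of $s$, regular for $s>0$. On the left
this follows from Lemma~\ref{lem.E}(b), which makes it a fixed linear combination of
quotients $\Be(s+i,[b]_m-k)/\Be(s,[b]_m)$ with integers $i,k\ge0$. On the right it follows
from~\eqref{EM}, because $s+[b]_m-[a+b]_m$ is a fixed element of $\{0,1\}$. These rational
functions agree whenever $s$ is a positive integer, so they are equal.
\end{proof}

\subsection{Periods}

It remains to compare $\eta_m$ with $\om_m$.

\begin{proof}[Proof of Theorem~\ref{thm.3}]
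The first claim is~\eqref{G}. Define $\per:M_m\to\BC(\!(\lambda)\!)$ by expanding a form in
powers of $\lambda$ and applying $\int$ in each variable $x_j$. The exponents of $x_j$ and
$1-x_j$ are not integers, so this kills exact forms. It commutes with $\th$, and Euler's
formula reads
\[
\per[\om(\a';\b')]=\prod_{j=1}^n\Be(\a'_j,\b'_j-\a'_j)\;F(\a';\b';\lambda)\,,
\]
where the constant is nonzero. Since $\a'_i-\b'_j\notin\BZ$ for all $i,j$, the
hypergeometric equation of order $n+1$ satisfied by $F=F(\a';\b';\lambda)$ has irreducible
monodromy~\cite[Prop.~3.3]{BH}. So $F,\th F,\dots,\th^nF$ are linearly independent over
$\BC(\lambda)$. As $M_m$ has rank $n+1$, the map $\per$ is injective, and it stays so after
extending scalars to $\BC(\lambda^{1/m})$.

By~\eqref{omdef} and the definition of $D_m$,
\be
\label{per}
\per(\om_m)=\prod_{j=1}^n\Be_q(\a_j,b_j)\;\phi(\lambda^{1/m},q)\,.
\ee
On the other hand, expand $f$ in powers of $\mu$ using~\eqref{E}. Lemma~\ref{lem.beta} gives
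\[
\per(\eta_m)=\hbar^n\sum_{l\ge0}\frac{(q^{\a_{n+1}};q)_l}{(q;q)_l}\,\lambda^{l/m}
\prod_{j=1}^n\Be_q(\a_j+l,b_j)\,.
\]
Since $\Be_q(\a_j+l,b_j)=\Be_q(\a_j,b_j)\,(q^{\a_j};q)_l/(q^{\b_j};q)_l$, this is $\hbar^n$
times~\eqref{per}. Hence $\eta_m=\hbar^n\om_m$, which is~\eqref{main}.
\end{proof}

The proof also shows that $\om_m$ does not depend on the choice of $D_m$. It shows too
that $D_m$ exists, because the classes $\th^i[\om(\a';\b')]$ for $0\le i\le n$ form a basis
of $M_m$ over $\BQ(\lambda)$.

\begin{proof}[Proof of Theorems~\ref{thm.1} and~\ref{thm.2}]
Theorem~\ref{thm.1} is Proposition~\ref{prop.glue} combined with Theorem~\ref{thm.3}.

On the $m$-th component, $\sigma$ is the composite of $e^{m\hbar\th}$ and
$\lambda^{1/m}\mapsto\z_m\lambda^{1/m}$, so it commutes with $\per$. The series $\phi$ is
annihilated by the operator in~\eqref{heine}, as one sees on coefficients. Hence so is
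$\om_m$, by~\eqref{per} and the injectivity of $\per$.

For $i\in\BZ$, the collection $\sigma^i\om_q$ is given by~\eqref{main} with
$f(t,q^i\mu,q)$ in place of $f$. This only replaces the factor $E_{\a_{n+1},0}$ by
$E_{\a_{n+1}+i,i}$, so the proof of Proposition~\ref{prop.glue} applies to it unchanged.
Finally, multiplication by $\mu$ and by $q^{\pm1/N}$ preserves $\calH^n_\nv(X/B)$.
\end{proof}

\subsection{The Legendre family}

As a check, take $n=1$, $\a=(\frac12,\frac12)$ and $\b=(1,1)$, so that
$\om=dx/\sqrt{x(1-x)(1-\lambda x)}$. For $m=1$, Equations~\eqref{main} and~\eqref{E} give
\[
-\hbar\,\om_1=\Big[\Big(1+\frac\hbar8\Big(\frac x{1-x}-\frac{\lambda x}{1-\lambda x}\Big)
+O(\hbar^2)\Big)\om\Big]\,.
\]
We have $\frac{\lambda x}{1-\lambda x}\om=2\th\om$, and
$(1+\frac x{1-x}+\frac{\lambda x}{1-\lambda x})\om$ is exact. Therefore
\[
-\hbar\,\om_1=\big(1-\tfrac\hbar8-\tfrac\hbar2\th+O(\hbar^2)\big)[\om]\,.
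\]
This agrees with~\eqref{omdef}, since
$-\hbar\,\Be_q(\frac12,\frac12)/\pi=1-\frac\hbar8+O(\hbar^2)$ and
$D_1=1-\frac\hbar2\th+O(\hbar^2)$, as computed in~\cite[Sec.~2.7]{GW}.

\end{document}
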